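\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0mm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\would}{\mathbin{>}}
\newcommand{\Ax}{\mathrm{AX}}
\newcommand{\Ind}{\mathrm{IND}}

\title{One Conditional Suffices:\\ A Short Proof that Stalnaker's Logical Problem is Unsolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kocurek, Walsh, and Weiss have shown that true arithmetic reduces to the first-order logic of Stalnaker's selection function semantics, which therefore has no recursive axiomatization. We give a short, self-contained proof of this theorem. A sentence with a single occurrence of the conditional implies the full second-order principle of induction, and Dedekind's categoricity argument then completes the reduction. No ordering of worlds or of individuals has to be recovered from the selection function.

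\bigskip\noindent\textbf{Keywords.} Arithmetic; Categoricity; Conditionals; Induction; Quantifiers; Selection functions.
\end{abstract}

\section{Stalnaker's Logical Problem}
\label{sec:intro}

\citet[p.~98]{Stalnaker1968} asked for the formal properties of the conditional, regarded as an operation on propositions, and he proposed to analyze that operation by means of selection functions. \citet{StalnakerThomason1970} axiomatized a first-order version of this semantics, but their selection functions act on formulas. When selection acts on arbitrary sets of worlds, their system is incomplete \citep{KWWa}. In fact, so is every sound recursive system: \citet{KWWb} reduce truth in the standard model of arithmetic to validity in this semantics.

That reduction, which adapts a strategy of \citet{Cresswell1997}, goes through a series of orderings. The selection function is shown to well-order certain worlds. Individuals are matched with worlds, the well-ordering is transferred to classes of individuals, and axioms force its order type to be $\omega$. Addition and multiplication are then recovered on this ordering.

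Here we show that the orderings can be omitted. The conditional is needed only to exclude nonstandard numbers, and for this it is enough to strengthen the axiom that every nonzero number has a predecessor. One application of Stalnaker's Uniformity condition turns the strengthened axiom into second-order induction. The rest is the classical argument of \citet{Dedekind1888}, which we include. Our axioms thus differ from those of \citet{KWWb}, but the reduction has the same form, uses the same vocabulary, and covers the same classes of frames.

Several ingredients come from their paper: the use of one unary and two ternary predicates, the comparison of $x$ with $y$ by a conditional with antecedent $F(x)\vee F(y)$, and, with a small change, the intended model.\footnote{Conditionals with disjunctive antecedents are used to express comparative possibility by \citet{Lewis1973}. That selection on all propositions excludes infinite descent is also familiar, and it underlies the incompleteness theorem of \citet{KWWa}. For related effects of well-foundedness in first-order conditional logic, see \citet[Section~5]{FHK1998}.} None of their results is assumed.

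Section~\ref{sec:sem} recalls the semantics. Section~\ref{sec:proof} proves the theorem and derives nonaxiomatizability. Section~\ref{sec:conc} identifies the step that depends on selecting from propositions.

\section{Selection Function Semantics}
\label{sec:sem}

We work in the framework of \citet{KWWb}. Formulas are built from atoms $G(x_1,\dots,x_n)$ using $\neg$, $\to$, $\forall$, and the conditional $\would$. The other classical operators are abbreviations. The language has neither identity nor function symbols.

\begin{definition}
A \emph{frame} $\tup{W,R,f,D,d}$ consists of nonempty sets $W$ and $D$, a relation $R\subseteq W^2$, and functions $d\colon W\to\mathcal{P}(D)$ and $f\colon\mathcal{P}(W)\times W\to\mathcal{P}(W)$, where always $f(P,w)\subseteq R(w)=\{v\mid wRv\}$. It is \emph{weakly Stalnakerian} if, for all $P,Q\subseteq W$ and $w\in W$:
\begin{enumerate}
\item $f(P,w)\subseteq P$; \hfill (Success)
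\item $w\in P$ implies $w\in f(P,w)$; \hfill (Weak Centering)
\item $f(P,w)\subseteq Q$ and $f(Q,w)\subseteq P$ imply $f(P,w)=f(Q,w)$; \hfill (Uniformity)
\item $|f(P,w)|\leq 1$. \hfill (Uniqueness)
\end{enumerate}
It is \emph{Stalnakerian} if in addition:
\begin{enumerate}[start=5]
\item $f(P,w)=\varnothing$ implies $P\cap R(w)=\varnothing$. \hfill (Limit Assumption)
\end{enumerate}
These two classes of frames are denoted $\mathcal{WS}$ and $\mathcal{S}$, respectively.
\end{definition}

\begin{definition}
A \emph{model} $\mathcal{M}$ adds to a frame an extension $I(G,w)\subseteq D^n$ for each $n$-place predicate $G$ and world $w$. Satisfaction at $w$ under an assignment $g$ into $D$ is classical for atoms, $\neg$, and $\to$, while $\forall$ ranges over $d(w)$. With $[\phi]^g$ the set of worlds at which $g$ satisfies $\phi$, the remaining clause is
\[
\mathcal{M},w,g\Vdash\phi\would\psi \quad\Leftrightarrow\quad f([\phi]^g,w)\subseteq[\psi]^g.
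\]
The \emph{logic} $\mathsf{L}(\mathcal{C})$ of a class of frames $\mathcal{C}$ consists of the formulas satisfied at all worlds, under all assignments, in all models on frames in $\mathcal{C}$.
\end{definition}

Given a model, we write $\phi_w$ for the relation that $\phi$ defines on $d(w)$ at $w$. For a unary predicate $F$ and $a\in D$, we put $[F(a)]=\{v\in W\mid a\in I(F,v)\}$.

We will need one particular frame, $\mathcal{F}_0$. Its worlds and individuals are the natural numbers, $R$ is universal, and $d(w)=\omega$ for all $w$. Let $f(\varnothing,w)=\varnothing$, and for nonempty $P$ let $f(P,w)$ contain just the first member of $P$ in the list $w,0,1,2,\dots$. This frame is Stalnakerian. For Uniformity, suppose $f(P,w)\subseteq Q$ and $f(Q,w)\subseteq P$. If one of $P,Q$ is empty, so is the other. Otherwise each contains the first member of the other, so their first members coincide. The remaining conditions are immediate.

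\section{Nonaxiomatizability}
\label{sec:proof}

Let $F$ be a unary predicate, and let $A$ and $M$ be ternary predicates. Abbreviate:
\begin{align*}
Z(x) &\quad:=\quad A(x,x,x)\\
S(x,y) &\quad:=\quad \exists u\,(M(u,u,u)\wedge\neg Z(u)\wedge A(x,u,y))\\
x\approx y &\quad:=\quad \exists u\,(Z(u)\wedge A(x,u,y))
\end{align*}
When $A$ and $M$ are the graphs of addition and multiplication on $\omega$, these formulas define zero, successor, and identity. They serve only to save three predicate letters. The one conditional that we use occurs in the sentence
\[
\Ind \quad:=\quad \forall y\,\Big(Z(y)\vee\exists x\,\big(S(x,y)\wedge\neg((F(x)\vee F(y))\would F(y))\big)\Big).
\]

\begin{lemma}[Induction]\label{lem:ind}
Suppose $\mathcal{M},w\Vdash\Ind$, where the frame of $\mathcal{M}$ is weakly Stalnakerian. Let $Z_w\subseteq Y\subseteq d(w)$, and suppose that $a\in Y$ and $S_w(a,b)$ always imply $b\in Y$. Then $Y=d(w)$.
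\end{lemma}

\begin{proof}
Suppose $X=d(w)\setminus Y$ is nonempty, and let $P=\bigcup_{c\in X}[F(c)]$. By Success and Uniqueness, there is a $b\in X$ with $f(P,w)\subseteq[F(b)]$. (If $f(P,w)$ is empty, any $b\in X$ will do.) Since $b\notin Z_w$, $\Ind$ supplies an $a\in d(w)$ such that $S_w(a,b)$ and
\[
f(Q,w)\nsubseteq[F(b)],\qquad\text{where } Q=[F(a)]\cup[F(b)].
\]
As $b\notin Y$, we have $a\in X$. So, by Success, $f(Q,w)\subseteq Q\subseteq P$. Also $f(P,w)\subseteq[F(b)]\subseteq Q$. Uniformity now gives $f(Q,w)=f(P,w)\subseteq[F(b)]$, a contradiction.
\end{proof}

The other axioms are classical. Take the language of arithmetic to have identity and the symbols $0,s,+,\times$, and let $\mathcal{N}$ be its standard model. Let $\delta$ be the conjunction of the universal closures of the following formulas:\footnote{These are the axioms of Robinson arithmetic \citep{TMR1953} other than the predecessor axiom, whose place is taken by $\Ind$.}
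\[
\begin{array}{l@{\qquad}l@{\qquad}l}
sx\neq 0, & x+0=x, & x\times 0=0,\\[.5ex]
sx=sy\to x=y, & x+sy=s(x+y), & x\times sy=(x\times y)+x.
\end{array}
\]
By naming the values of subterms with existentially quantified variables, we can effectively rewrite any arithmetical formula $\alpha$ in a logically equivalent \emph{unnested} form, all of whose atoms are of the kinds
\[
x=y,\qquad 0=x,\qquad sx=y,\qquad x+y=z,\qquad x\times y=z.
\]
Let $\alpha^*$ result from replacing these atoms by $x\approx y$, $Z(x)$, $S(x,y)$, $A(x,y,z)$, and $M(x,y,z)$, respectively, renaming bound variables to avoid clashes. Let $\Ax$ be the conjunction of $\Ind$ with:
\begin{enumerate}[label=(Ax\arabic*),leftmargin=*,itemsep=1ex]
\item the sentence saying that $\approx$ is reflexive, symmetric, and transitive;\label{ax:eq}
\item $\forall\vec{x}\,\exists y\,\forall\vec{u}\,\forall v\,\big(\bigwedge_i x_i\approx u_i\to(G(\vec{u},v)\leftrightarrow y\approx v)\big)$, for each $G$ among $Z,S,A,M$;\label{ax:fun}
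\item $\delta^*$.\label{ax:arith}
\end{enumerate}
Axiom \ref{ax:fun} says that $G$ is the graph of a total function modulo $\approx$. For $Z$ the tuples are empty, and it reads $\exists y\,\forall v\,(Z(v)\leftrightarrow y\approx v)$.

\begin{theorem}\label{thm:main}
Let $\mathcal{C}$ be $\mathcal{WS}$, $\mathcal{S}$, or any other class of weakly Stalnakerian frames containing $\mathcal{F}_0$. For every sentence $\alpha$ of arithmetic,
\[
\mathcal{N}\vDash\alpha\quad\Leftrightarrow\quad(\Ax\to\alpha^*)\in\mathsf{L}(\mathcal{C}).
\]
\end{theorem}

\begin{proof}
($\Rightarrow$) Suppose $\mathcal{N}\vDash\alpha$, and let $\mathcal{M},w\Vdash\Ax$, where the frame of $\mathcal{M}$ is in $\mathcal{C}$. By \ref{ax:fun} for $Z$, the set $d(w)$ is nonempty. By \ref{ax:eq}, it is partitioned into $\approx_w$-classes; write $\bar{a}$ for the class of $a$. By \ref{ax:fun}, for each $G$ among $Z,S,A,M$ and each $\vec{a}$ from $d(w)$, the set $\{b\mid G_w(\vec{a},b)\}$ is a single class, which depends only on the classes of $\vec{a}$. Thus $Z,S,A,M$ define operations $0,s,+,\times$ on the classes. Call the resulting structure $\mathcal{A}$. For every unnested $\beta$ and all $a_1,\dots,a_k\in d(w)$,
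\begin{equation}\label{eq:transfer}
\mathcal{M},w\Vdash\beta^*(a_1,\dots,a_k)\quad\Leftrightarrow\quad\mathcal{A}\vDash\beta(\bar{a}_1,\dots,\bar{a}_k).
\end{equation}
This holds for atoms by the definition of $\mathcal{A}$. It is preserved by $\neg$ and $\to$, and by $\forall$ because $a\mapsto\bar{a}$ maps $d(w)$ onto $\mathcal{A}$. In particular, \ref{ax:arith} gives $\mathcal{A}\vDash\delta$.

Define $\pi\colon\mathcal{N}\to\mathcal{A}$ by $\pi(n)=s^n0$, so that $\pi$ preserves $0$ and $s$. We check that it is an isomorphism.
\begin{itemize}
\item It is injective. If $s^m0=s^n0$ with $m<n$, cancelling $s$ yields $0=s^{n-m}0$, contrary to $\delta$.
\item It preserves $+$ and $\times$. By induction on $n$, the equations for $+$ in $\delta$ give $s^m0+s^n0=s^{m+n}0$, and those for $\times$ then give $s^m0\times s^n0=s^{mn}0$.
\item It is surjective. We have $Z_w=\pi(0)$, and if $a\in\pi(n)$ and $S_w(a,b)$, then $b\in\pi(n+1)$. So $\bigcup_n\pi(n)=d(w)$ by Lemma~\ref{lem:ind}.
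\end{itemize}
Hence $\mathcal{A}\vDash\alpha$, and $\mathcal{M},w\Vdash\alpha^*$ by \eqref{eq:transfer}.

($\Leftarrow$) Suppose $(\Ax\to\alpha^*)\in\mathsf{L}(\mathcal{C})$. On $\mathcal{F}_0$, let $A$ and $M$ be the graphs of addition and multiplication at every world, and let $I(F,n)=\{n\}$. Then $Z$, $S$, and $\approx$ have their intended meanings. So \ref{ax:eq}--\ref{ax:arith} hold at world $0$, and $\alpha^*$ holds there iff $\mathcal{N}\vDash\alpha$. The sentence $\Ind$ also holds at $0$: the case $y=0$ is immediate, and for $y=n+1$ we take $x=n$, since
\[
f([F(n)]\cup[F(n+1)],0)=\{n\}\nsubseteq\{n+1\}=[F(n+1)].
\]
Thus $\Ax$ holds at $0$. Therefore $\alpha^*$ does too, and $\mathcal{N}\vDash\alpha$.
\end{proof}

\begin{corollary}\label{cor:nonax}
For $\mathcal{C}$ as in Theorem~\ref{thm:main}, the logic $\mathsf{L}(\mathcal{C})$ is not arithmetical. In particular, neither $\mathsf{L}(\mathcal{WS})$ nor $\mathsf{L}(\mathcal{S})$ is recursively axiomatizable.
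\end{corollary}

\begin{proof}
The map $\alpha\mapsto(\Ax\to\alpha^*)$ is computable. If $\mathsf{L}(\mathcal{C})$ were arithmetical, the set of codes of sentences true in $\mathcal{N}$ would therefore be definable in $\mathcal{N}$, which it is not \citep{Tarski1936}. Any recursively axiomatizable logic is recursively enumerable, and so arithmetical.
\end{proof}

\begin{remark}
The frame $\mathcal{F}_0$ has a constant domain and universal accessibility, so both results persist if either or both of these conditions are imposed. They also persist if an identity or existence predicate is added to the language, since this does not affect the validity of $\Ax\to\alpha^*$. Moreover, they already hold for formulas in $F$, $A$, and $M$ that contain exactly one occurrence of $\would$.
\end{remark}

\section{Conclusion}
\label{sec:conc}

Stalnaker's semantics is not axiomatizable because one of its sentences implies induction for arbitrary sets of individuals. The proof of that implication uses Success, Uniqueness, and Uniformity at a single world. It uses neither Weak Centering nor the Limit Assumption, which is why Stalnakerian and weakly Stalnakerian frames need no separate treatment.

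The proof also shows where selection on propositions goes beyond selection on formulas. In the application of Lemma~\ref{lem:ind}, the set $P$ is the proposition that some nonstandard number is $F$. Nothing guarantees that a formula expresses it, so the selection functions of \citet{StalnakerThomason1970} need not be defined on it. A function defined on all propositions must assign it a value, and if there were nonstandard numbers, no value would be consistent with $\Ind$.

\end{document}
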